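\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lf}{\operatorname{lf}}
\newcommand{\Derlog}{\operatorname{Derlog}}

\title[Contractible analytic germs]{A characterization of contractible analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

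\begin{document}

\begin{abstract}
We prove that a germ of a real or complex analytic set is smoothly contractible if and only if it is quasi-homogeneous with respect to a chain of analytic submanifolds.
This settles a conjecture of Domitrz, Janeczko and Zhitomirskii for analytic sets with arbitrary singularities, and we show that the statement fails for general closed sets.
We also classify analytic germs up to homotopy, and deduce that an isolated complete intersection singularity is smoothly contractible only if it is quasi-homogeneous in the classical sense.
\end{abstract}

\maketitle

\section{Introduction}

Every germ of an analytic set is topologically a cone, so it can be contracted continuously to a point.
A contraction by smooth or analytic maps is much harder to find.
When one exists, the usual homotopy formula proves the Poincar\'e lemma on the germ. Reiffen showed this in the holomorphic setting in \cite{reiffen}, where he also gave curves on which the lemma fails.

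The standard source of contractions is quasi-homogeneity.
A germ $X\subseteq(\K^n,0)$, with $\K=\R$ or $\C$, is quasi-homogeneous if in some coordinate system it is preserved by the maps
$$x\mapsto(t^{w_1}x_1,\ldots,t^{w_n}x_n),\qquad 0\leq t\leq 1,$$
for some positive weights $w_i$.
In 1971 Saito proved that a complex hypersurface with isolated singularity is holomorphically contractible only if it is quasi-homogeneous (\cite{saito}).
His proof goes through the exactness of the Poincar\'e complex.
That route is closed already for isolated complete intersection singularities (ICIS), since Pfister and Sch\"onemann found some which have exact Poincar\'e complex and are not quasi-homogeneous (\cite{ps}).

For general germs, quasi-homogeneity is not necessary for contractibility.
In \cite{djz}, Domitrz, Janeczko and Zhitomirskii allowed some of the weights to be zero.
The maps above then retract $X$ onto its intersection with a submanifold, where one can start again with new coordinates and new weights.
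If this process reaches the origin, $X$ is said to be quasi-homogeneous with respect to a chain of submanifolds.
They showed that such germs are contractible and need not be quasi-homogeneous, and they conjectured the converse. In our terminology it reads as follows.

\begin{conjecture}\label{conj}
A germ of a singular variety is smoothly (respectively, analytically) contractible if and only if it is quasi-homogeneous with respect to a chain of smooth (respectively, analytic) submanifolds.
\end{conjecture}

The known criteria for quasi-homogeneity start from a symmetry which already contracts.
In \cite{djz} this is a tangent vector field with positive eigenvalues, either in all directions or in those transverse to a given submanifold.
Morvan proved that a complex germ with a contracting automorphism is quasi-homogeneous (\cite{morvan}).
Other recent characterizations, again for positive weights, are due to Liu and Zhang (\cite{lz}) and to da Silva Machado and Seade (\cite{ms}).
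A contraction supplies neither a contracting automorphism nor a submanifold, because its maps may stop being invertible while some of their eigenvalues are still large.

\medskip

In this paper we prove Conjecture~\ref{conj} for all germs of real or complex analytic sets, in both categories (Theorem~\ref{thm_main}).
In fact, a contraction of sufficiently high finite differentiability already gives an analytic chain with integer weights.
For a complex germ the chain is holomorphic even if the contraction is not.
Analyticity of the set is needed: Example~\ref{ex_closed} is a closed subset of the plane for which the conjecture fails.

More generally, we show that every analytic germ retracts along a chain onto a germ which admits no further step, called its core. The analytic type of the core is a complete homotopy invariant (Theorem~\ref{thm_cores}).
We also extend Saito's contractibility criterion to every ICIS of positive dimension (Theorem~\ref{thm_icis}).

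The proof looks at the first moment at which the contraction stops being invertible.
Just before it, the eigenvalues of the linear part are bounded and their product tends to zero.
Inside an algebraic group of jets, this is enough to produce a tangent vector field with non-negative integer eigenvalues.
Some of them may vanish, so its Poincar\'e--Dulac normalization may diverge.
We get around this by changing the vector field, as well as the coordinates, at every step of the normalization.

Section~\ref{section_prelim} contains the definitions and the classical results that we use.
In Section~\ref{section_euler} we construct the Euler vector fields.
In Section~\ref{section_contractible} we prove the conjecture and its consequences, and give the counterexample for closed sets.

\section{Preliminaries}\label{section_prelim}

Throughout, $\K$ is $\R$ or $\C$.
We write $\cO_n$ for the ring of convergent power series in $n$ variables over $\K$, $\m$ for its maximal ideal and $\theta_n$ for the module of germs of analytic vector fields.
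Completions are marked with a hat.
All ideals are proper and all maps fix the origin.
For a diffeomorphism $\phi$ we put $\phi^*\xi=(d\phi)^{-1}(\xi\circ\phi)$, and $\phi_*$ is the inverse of $\phi^*$.
The eigenvalues of a map, or of a vector field vanishing at $0$, are those of its linear part.
Given weights $w=(w_1,\ldots,w_n)$, set
$$E_w=\sum_{i=1}^n w_ix_i\partial_i,\qquad \pi^w_t(x)=(t^{w_1}x_1,\ldots,t^{w_n}x_n).$$
If all $w_i\geq0$, then $\pi^w_0$ denotes the projection onto the zero set of $E_w$.

\begin{definition}\label{def_contraction}
Let $X\subseteq(\K^n,0)$ be a germ of a set and $1\leq l\leq\infty$.
A {\it $C^l$ contraction} of $X$ is a family of $C^l$ germs $F_t\colon(\K^n,0)\to(\K^n,0)$, $t\in[0,1]$, such that
$$F_1=\id,\qquad F_0=0,\qquad F_t(X)\subseteq X,$$
and whose derivatives of order at most $l$ at the origin are continuous in $t$.
When $\K=\C$, differentiability is meant in the real sense.

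We say that $X$ is {\it smoothly contractible} if it has a $C^\infty$ contraction.
It is {\it analytically contractible} if it has one in which every $F_t$ is $\K$-analytic and $F_t(x)$ is real analytic in $(x,t)$ over each interval of a finite subdivision of $[0,1]$.
\end{definition}

The first notion is deliberately weak. It includes all families that are smooth in $x$ and piecewise smooth in $t$.

\begin{definition}[\cite{djz}]\label{def_chain}
The germ $X$ is {\it quasi-homogeneous with respect to a submanifold $S$} if there are coordinates and real weights $w_i\geq0$ such that $S$ is the zero set of $E_w$ and some representative of $X$ satisfies $\pi_t^w(X)\subseteq X$ for all $t\in[0,1]$.
It is {\it quasi-homogeneous with respect to a chain}
$$\{0\}=S_0\subset S_1\subset\cdots\subset S_r=\K^n$$
if each $X\cap S_i\subseteq S_i$, $i\geq 1$, is quasi-homogeneous with respect to $S_{i-1}$.
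The chain is {\it smooth} or {\it analytic} according as the submanifolds and the coordinates are $C^\infty$ or $\K$-analytic.
\end{definition}

A chain which stops at a submanifold contained in $X$ reaches the origin in one more step, so nothing is lost by asking that $S_0=\{0\}$.

\begin{remark}\label{rem_easy}
Let $\pi^i_t\colon S_i\to S_i$ be the maps of the $i$-th step of a chain.
The families $\pi^i_t\circ\pi^{i+1}_0\circ\cdots\circ\pi^r_0$, for $i=1,\ldots,r$, can be concatenated into a $C^\infty$ contraction of $X$.
If the chain is analytic and the weights are integers, this shows that $X$ is analytically contractible.
\end{remark}

\begin{example}
Let $f=x^4+y^5+x^2y^3$, which has Milnor number $12$ and Tjurina number $11$, and let $X=\{zf(x,y)=0\}\subseteq\C^3$.
The weights $(0,0,1)$ retract $X$ onto the plane $z=0$, which lies in $X$, so $X$ is analytically contractible.
It is not quasi-homogeneous, since a $\C^*$-action with positive weights would preserve the intersection $\{z=f=0\}$ of its two components.
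\end{example}

It will be convenient to work with an arbitrary ideal $I=\langle f_1,\ldots,f_p\rangle\subset\cO_n$.
Its module of tangent vector fields
$$\Derlog(I)=\{\xi\in\theta_n:\xi(I)\subseteq I\}$$
is the kernel of the $\cO_n$-linear map
\begin{equation}\label{eq_kernel}
\theta_n\to(\cO_n/I)^p,\qquad\xi\mapsto(\xi(f_1),\ldots,\xi(f_p)).
\end{equation}
Since completion is exact, a formal vector field preserving $\hat I$ agrees up to any given order with an element of $\Derlog(I)$.
Also, $\phi^*\Derlog(I)=\Derlog(\phi^*I)$ for every analytic diffeomorphism $\phi$.

\begin{definition}
The ideal $I$ is {\it quasi-homogeneous with respect to $S$} if there are analytic coordinates and integers $w_i\geq0$ such that $E_w\in\Derlog(I)$ and $S$ is the zero set of $E_w$.
It is {\it minimal} if this happens only for $S=\K^n$.
\end{definition}

\begin{lemma}\label{lemma_generators}
Suppose $E_w\in\Derlog(I)$, with integers $w_i\geq0$.
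Then $I$ is generated by series $f$ which are weighted-homogeneous, that is, $E_w(f)=d\cdot f$ for some integer $d\geq0$.
In particular $(\pi^w_t)^*I\subseteq I$ for all $t\in[0,1]$, and the zero set of $I$ is quasi-homogeneous with respect to the zero set of $E_w$.
\end{lemma}
\begin{proof}
The field $E_w$ acts diagonally on $\cO_n/\m^k$ and preserves the image of $I$.
Hence the weighted-homogeneous components of an element of $I$ lie in $\bigcap_k(I+\m^k)=I$.
The ideal $I'$ generated by all these components satisfies $I\subseteq I'+\m^k$ for every $k$, so $I'=I$.
\end{proof}

We use the Poincar\'e--Dulac theorem in the following form.
For the first statement see Section 4 of \cite{iy}. The second goes back to \cite{saito,sw}.

\begin{theorem}\label{thm_pd}
Let $\eta\in E_w+\m^2\theta_n$ satisfy $[E_w,\eta]\in\m^N\theta_n$, with $N\geq2$. Then:
\begin{enumerate}
\item There is a formal diffeomorphism $\chi\equiv\id\pmod{\hat\m^N}$ with $[E_w,\chi^*\eta]=0$.
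\item If $\eta\in\Derlog(I)$, then $\chi_*E_w$ preserves $\hat I$. Consequently
$$E_w\in\Derlog(I)+\m^N\theta_n.$$
\end{enumerate}
\end{theorem}

Indeed, on each $\hat\cO_n/\hat\m^k$ the operator $\chi_*E_w$ is the semisimple part of $\eta$, and so it is a polynomial in $\eta$. The last formula follows because $\chi_*E_w\equiv E_w$ modulo $\hat\m^N$.

To pass from differentiable maps to algebra we need a theorem of Malgrange (Theorem VI.3.5 in \cite{malgrange}). It does not assume that the set is coherent.

\begin{theorem}\label{thm_malgrange}
Let $X\subseteq(\R^n,0)$ be a germ of a real analytic set and $I$ the ideal of analytic germs vanishing on it.
Let $J_l$ be the ideal of formal series whose Taylor polynomial of degree $l$ is $o(|x|^l)$ on $X$.
Then $\bigcap_lJ_l=\hat I$.
\end{theorem}

For a $C^k$ map-germ $F$, let $T^kF$ be its Taylor polynomial of degree $k$ if $\K=\R$.
If $\K=\C$, write this polynomial in $z,\bar z$ and let $T^kF$ be the result of setting $\bar z=0$.

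\begin{lemma}\label{lemma_taylor}
Let $X\subseteq(\K^n,0)$ be a germ of an analytic set with vanishing ideal $I$.
For every $k$ there is $l\geq k$ such that every $C^l$ germ $F$ with $F(X)\subseteq X$ satisfies
$(T^kF)^*I\subseteq I+\m^{k+1}$.
\end{lemma}
\begin{proof}
Regard $X$ as a real analytic set, with real vanishing ideal $I_\R$.
The ideals $J_l$ decrease and their intersection is $\hat I_\R$.
By Chevalley's lemma (\cite{chevalley}), a decreasing sequence of ideals with zero intersection in a complete Noetherian local ring eventually enters each power of the maximal ideal.
So $J_l\subseteq\hat I_\R+\hat\m^{k+1}$ for some $l\geq k$.

Let $f\in I$.
The real and imaginary parts of $f\circ F$ are $C^l$ and vanish on $X$, so their Taylor polynomials of degree $l$ lie in $J_l$.
Hence $f\circ F$ has the same $k$-jet as a $\K$-valued real analytic germ $g$ vanishing on $X$.
This proves the real case.

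In the complex case, write $g$ as a series in $z,\bar z$.
Then $f\circ T^kF\equiv g(z,0)$ modulo $\m^{k+1}$.
For a holomorphic arc $\gamma\colon(\C,0)\to(X,0)$, the series $g(\gamma(s),\overline{\gamma(s)})$ in $s,\bar s$ is zero, and setting $\bar s=0$ gives $g(\gamma(s),0)=0$.
By the curve selection lemma, $g(z,0)\in I$.
\end{proof}

\section{Existence of Euler vector fields}\label{section_euler}

In this section we show that an ideal with a degenerating sequence of approximate symmetries is not minimal.
We first find the linear part of the Euler vector field, and then the coordinates.

\subsection{The eigenvalues}

Let $G_k(I)$ be the group of invertible $k$-jets $\phi$ with $\phi^*I\subseteq I+\m^{k+1}$.
It is the stabilizer of a subspace of $\cO_n/\m^{k+1}$, and so it is the group of $\K$-points of a linear algebraic group over $\K$.
Its Lie algebra $\mathfrak g_k(I)$ consists of the $k$-jets of those $\xi\in\m\theta_n$ with $\xi(I)\subseteq I+\m^{k+1}$.

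\begin{lemma}\label{lemma_artin_rees}
There is an integer $k(I)\geq1$ such that, for $k\geq k(I)$, every element of $\mathfrak g_k(I)$ has the same linear part as some element of $\Derlog(I)\cap\m\theta_n$.
\end{lemma}
\begin{proof}
Let $M$ be the image of $\m\theta_n$ under the map \eqref{eq_kernel}.
By the Artin--Rees lemma, $M\cap\m^{k+1}(\cO_n/I)^p\subseteq\m M$ for large $k$.
If $\xi$ represents an element of $\mathfrak g_k(I)$, it therefore has the same image as some $\xi'\in\m^2\theta_n$, and $\xi-\xi'\in\Derlog(I)$.
\end{proof}

The next argument is a variant of the Hilbert--Mumford criterion. The facts about algebraic groups that it uses can be found in Sections 4, 11 and 18 of \cite{borel}.

\begin{prop}\label{prop_eigenvalues}
Let $k\geq k(I)$, and let $\phi_j\in G_k(I)$ be a sequence whose eigenvalues are bounded and such that $\det d\phi_j(0)\to0$.
Then, after a linear change of coordinates,
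$$E_w\in\Derlog(I)+\m^2\theta_n$$
for some integers $w_i\geq0$ which are not all zero.
If all the eigenvalues of some $\phi_j$ have modulus less than $1$, all the $w_i$ can be taken positive.
\end{prop}
\begin{proof}
Let $G\subseteq GL_n$ be the algebraic group obtained as the image of $G_k(I)$ by taking linear parts.
Its Lie algebra consists of the linear parts of $\mathfrak g_k(I)$.
Raising the $\phi_j$ to a fixed power, we may assume that their linear parts lie in the identity component of $G$.
Choose a maximal torus $T$ of this component defined over $\K$, and let $\chi_1,\ldots,\chi_n$ be its weights on $\C^n$.
The semisimple part of $d\phi_j(0)$ is conjugate to some $t_j\in T(\C)$, so the eigenvalues of $\phi_j$ are the numbers $\chi_i(t_j)$.

Let $V\subseteq\R^n$ be the span of the integer vectors $(\langle\chi_i,\lambda\rangle)_i$, where $\lambda$ runs over the cocharacters of $T$.
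The map $\chi\mapsto-\log|\chi(t_j)|$ is a homomorphism from the character lattice to $\R$, so
$$v_j=(-\log|\chi_1(t_j)|,\ldots,-\log|\chi_n(t_j)|)\in V.$$
The entries of $v_j$ are bounded below and their sum $\sigma_j$ tends to $+\infty$.
Hence a subsequence of $v_j/\sigma_j$ converges to a point of
$$\{v\in V: v_1+\cdots+v_n=1,\ v_i\geq0\text{ for all }i\}.$$
This is a non-empty rational polytope, so it has a rational point.
Clearing denominators, we get a cocharacter $\lambda$ whose weights are non-negative and not all zero.
If some $v_j$ has positive entries, we use instead a rational point of $V$ close to it, and all the weights of $\lambda$ are positive.

If $\K=\R$, the conjugate $\bar\lambda$ is a cocharacter of $T$ with the same weights in a possibly different order. We replace $\lambda$ by $\lambda\bar\lambda$, which is defined over $\R$ and satisfies the same sign conditions.
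In both cases $\lambda$ is diagonalizable over $\K$, and its derivative at $1$ is an element $E_w$ of the Lie algebra of $G$.
The result follows from Lemma~\ref{lemma_artin_rees}.
\end{proof}

\subsection{The coordinates}

If some weights vanish, one cannot simply normalize the vector field that we have found.
For instance, $x^2\partial_x+(y-x^2)\partial_y$ has linear part $y\partial_y$, and its semisimple part vanishes along the divergent curve $y=\sum_{m\geq1}m!\,x^{m+1}$.
We combine the order-doubling scheme familiar from the theory of normal forms (see \cite{bruno}) with a division by the whole module $\Derlog(I)$.
For algebraic singularities, the passage from formal to convergent actions of reductive groups is due to Hauser and M\"uller (\cite{hm}). Our germs need not be algebraic, so we prove what we need directly.

For $f=\sum f_\alpha x^\alpha$ put $\|f\|_s=\sum|f_\alpha|s^{|\alpha|}$. This norm is submultiplicative.
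For a vector field or a map put $\|\xi\|_s=\sum_i\|\xi_i\|_s$.

\begin{lemma}\label{lemma_step}
Let $w\in\Z^n$ and suppose $E_w-\rho\in\Derlog(I)$, with $\rho\in\m^k\theta_n$ and $k\geq2$.
There is $h\in\m^k\theta_n$ with $\|h\|_s\leq\|\rho\|_s$ for all $s$ such that $\psi=\id+h$ satisfies
$$E_w\in\Derlog(\psi^*I)+\m^{2k-1}\theta_n.$$
\end{lemma}
\begin{proof}
We have $[E_w,x^\alpha\partial_i]=(\langle w,\alpha\rangle-w_i)x^\alpha\partial_i$.
Let $\rho^0$ be the sum of the terms of $\rho$ for which this integer is zero.
Dividing each of the remaining terms by minus the corresponding integer, we obtain $h$ with $[E_w,h]=\rho^0-\rho$ and $\|h\|_s\leq\|\rho\|_s$.
Modulo $\m^{2k-1}\theta_n$,
$$\psi^*(E_w-\rho)\equiv E_w-[E_w,h]-\rho=E_w-\rho^0.$$
Now apply Theorem~\ref{thm_pd} to $\psi^*(E_w-\rho)\in\Derlog(\psi^*I)$, with $N=2k-1$.
\end{proof}

\begin{lemma}\label{lemma_estimates}
Let $0<2\delta<s$ and $0\leq\tau\leq1/4$.
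Let $\psi=\id+h$ with $h\in\m^2\theta_n$ and $\|h\|_{s-\delta}\leq\tau\delta$.
Then for every $\xi$ with $\|\xi\|_s<\infty$,
$$\|\xi\circ\psi-\xi\|_{s-2\delta}\leq\tau\|\xi\|_s,\qquad\|\psi^*\xi-\xi\|_{s-2\delta}\leq3\tau\|\xi\|_s.$$
\end{lemma}
\begin{proof}
The binomial theorem gives $m\delta(s-\delta)^{m-1}\leq s^m$.
So, for $|\alpha|=m$,
$$\|(x+h)^\alpha-x^\alpha\|_{s-2\delta}\leq(s-2\delta+\tau\delta)^m-(s-2\delta)^m\leq m\tau\delta(s-\delta)^{m-1}\leq\tau s^m,$$
which proves the first estimate.
The same inequality with $s-\delta$ in place of $s$ gives $\sum_{i,j}\|\partial_jh_i\|_{s-2\delta}\leq\tau$.
Thus multiplication by $dh$ has norm at most $\tau$ for $\|\cdot\|_{s-2\delta}$.
The second estimate follows from
$$\psi^*\xi-\xi=(1+dh)^{-1}(\xi\circ\psi-\xi-dh\cdot\xi)$$
and $2\tau/(1-\tau)\leq3\tau$.
\end{proof}

The {\it leading form} $\lf(\xi)$ of a non-zero $\xi\in\theta_n$ is its non-zero homogeneous part of lowest degree, for the ordinary grading.
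The next lemma is the division theorem of Grauert, Hironaka and Galligo (see \cite{grauert,galligo}).
We include the proof because we need constants which stay fixed when the module moves.

\begin{lemma}\label{lemma_division}
Let $D\subseteq\theta_n$ be a non-zero submodule.
After a diagonal linear change of coordinates, there are $g_1,\ldots,g_r\in D$ and $c,C>0$ with the following property.

Let $s\in[1/2,1]$ and let $D'\subseteq\theta_n$ be a submodule with the same set of leading forms as $D$.
Suppose that $g'_1,\ldots,g'_r\in D'$ satisfy
$$\lf(g'_a)=\lf(g_a),\qquad\|g'_a-\lf(g_a)\|_s\leq c.$$
Then for every $k$ and every $\xi\in D'+\m^k\theta_n$ with $\|\xi\|_s<\infty$, there is $\rho\in\m^k\theta_n$ such that $\xi-\rho\in D'$ and $\|\rho\|_s\leq C\|\xi\|_s$.
\end{lemma}
\begin{proof}
Choose positive reals $\ell_1,\ldots,\ell_n,\ell'_1,\ldots,\ell'_n$ which are linearly independent over $\mathbb Q$.
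Order the monomials $x^\alpha\partial_i$ first by $|\alpha|$ and then by $L(\alpha,i)=\langle\ell,\alpha\rangle+\ell'_i$.
The initial monomial of a vector field is the smallest one occurring in it, and it depends only on the leading form.
So $D$ and $D'$ have the same set $\Delta$ of initial monomials.
By Dickson's lemma there are $g_1,\ldots,g_r\in D$, with initial terms $\mu_1,\ldots,\mu_r$, such that every $\mu\in\Delta$ can be written as $\kappa x^\beta\mu_a$ with $\kappa\in\K$.
Fix one such expression for each $\mu$.

Let $\|\cdot\|'_s$ be the weighted $\ell^1$ norm in which $x^\alpha\partial_i$ has norm $s^{|\alpha|}\varepsilon^{L(\alpha,i)}$.
Fix $\varepsilon>0$ so small that $\|\lf(g_a)-\mu_a\|'_s\leq\frac14\|\mu_a\|'_s$ for all $a$. This condition does not depend on $s$.
Take $\varepsilon^{-\ell_i}x_i$ as new coordinates.
In them $\|\xi\|'_s=\sum_i\varepsilon^{\ell_i+\ell'_i}\|\xi_i\|_s$, so the two norms are equivalent, uniformly in $s$.
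Since $s\geq1/2$, we can choose $c$ so that the hypothesis on $g'_a$ implies
$$\|g'_a-\mu_a\|'_s\leq\tfrac12\|\mu_a\|'_s.$$

Define operators $A$ and $P$ on the Banach space of vector fields of finite norm as follows.
For $\mu=\kappa x^\beta\mu_a\in\Delta$, set $A\mu=\kappa x^\beta(\mu_a-g'_a)$ and $P\mu=0$.
For a monomial $\mu\notin\Delta$, set $A\mu=0$ and $P\mu=\mu$.
With respect to $\|\cdot\|'_s$, the norms of $A$ and $P$ are at most $1/2$ and $1$.
Put $u=(1-A)^{-1}\xi$ and $\rho=Pu$.
Then $\|\rho\|'_s\leq2\|\xi\|'_s$, which gives the constant $C$.
Moreover
$$\xi-\rho=(1-A-P)u=\sum_aq_ag'_a$$
with $\|q_a\|_s<\infty$, so $\xi-\rho\in D'$.

It follows that $\rho\in D'+\m^k\theta_n$.
If $\rho$ had order less than $k$, its leading form would be that of an element of $D'$, and its initial monomial would lie in $\Delta$.
But no monomial of $\rho$ lies in $\Delta$. Hence $\rho\in\m^k\theta_n$.
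\end{proof}

\begin{prop}\label{prop_convergence}
Let $w\in\Z^n$ and suppose $E_w\in\Derlog(I)+\m^2\theta_n$.
Then $E_w\in\Derlog(\Psi^*I)$ for some analytic diffeomorphism $\Psi$.
\end{prop}
\begin{proof}
We may assume $w\neq0$. Write $E=E_w$ and apply Lemma~\ref{lemma_division} to $D=\Derlog(I)$. The diagonal change of coordinates does not alter $E$.
For $j\geq0$ set
$$k_j=2^j+1,\qquad s_j=\frac12+\frac1{2(j+1)},\qquad\delta_j=\frac{s_j-s_{j+1}}2=\frac{1}{4(j+1)(j+2)},$$
$$\tau_j=C\|E\|_1\,\delta_j^{-1}(1-\delta_j)^{k_j},\qquad B=c+\max_a\|\lf(g_a)\|_1.$$
The series $\sum\tau_j$ converges, so we can fix $N$ with
$$\sum_{j\geq N}\tau_j\leq\min\left\{\frac14,\frac c{6B}\right\}.$$

The first $N$ steps need no estimates.
Since $k_0=2$ and $k_{j+1}=2k_j-1$, applying Lemma~\ref{lemma_step} $N$ times gives an analytic $\phi$, tangent to the identity, with $E\in\Derlog(\phi^*I)+\m^{k_N}\theta_n$.
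Let $I_N$ be the pull-back of $\phi^*I$ by a homothety $x\mapsto\nu x$, which preserves $E$.
If $d_a$ is the degree of $\lf(g_a)$, then
$$g_{a,N}(x)=\nu^{-d_a}(\phi^*g_a)(\nu x)$$
belongs to $\Derlog(I_N)$ and has leading form $\lf(g_a)$.
Choose $\nu>0$ so small that $\|g_{a,N}-\lf(g_a)\|_1\leq c/2$ for all $a$.

For $j\geq N$ we now construct diffeomorphisms $\psi_j\equiv\id\pmod{\m^{k_j}}$ such that $I_{j+1}=\psi_j^*I_j$ and $g_{a,j+1}=\psi_j^*g_{a,j}$ keep satisfying
\begin{equation}\label{eq_induction}
\begin{gathered}
E\in\Derlog(I_j)+\m^{k_j}\theta_n,\\
\|g_{a,j}-\lf(g_a)\|_{s_j}\leq\frac c2+3B\sum_{N\leq i<j}\tau_i\leq c.
\end{gathered}
\end{equation}
This holds for $j=N$. Assume it for some $j$.
Homotheties and maps tangent to the identity do not change the set of leading forms of a module, and $\lf(g_{a,j})=\lf(g_a)$.
So Lemma~\ref{lemma_division} gives $\rho_j\in\m^{k_j}\theta_n$ with
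$$E-\rho_j\in\Derlog(I_j),\qquad\|\rho_j\|_{s_j}\leq C\|E\|_1.$$
Let $\psi_j=\id+h_j$ be given by Lemma~\ref{lemma_step}. The first line of \eqref{eq_induction} then holds for $j+1$.
Since $h_j$ has order at least $k_j$ and $s_j\leq1$,
$$\|h_j\|_{s_j-\delta_j}\leq(1-\delta_j)^{k_j}\|h_j\|_{s_j}\leq\tau_j\delta_j.$$
As $\|g_{a,j}\|_{s_j}\leq B$, Lemma~\ref{lemma_estimates} gives $\|g_{a,j+1}-g_{a,j}\|_{s_{j+1}}\leq3B\tau_j$. This proves the second line.

Finally, let $\Phi_N=\id$ and $\Phi_{j+1}=\Phi_j\circ\psi_j$, so that $I_j=\Phi_j^*I_N$.
By Lemma~\ref{lemma_estimates},
$$\|\Phi_{j+1}-\Phi_j\|_{s_{j+1}}\leq\tau_j\|\Phi_j\|_{s_j}.$$
Since $\prod(1+\tau_j)<\infty$, the norms $\|\Phi_j\|_{s_j}$ are bounded, and $\Phi_j$ converges for $\|\cdot\|_{1/2}$.
The limit $\Phi$ is an analytic diffeomorphism with $\Phi\equiv\Phi_j$ modulo $\m^{k_j}$.
Therefore $\Phi_*E\equiv(\Phi_j)_*E$ modulo $\m^{k_j}\theta_n$, and \eqref{eq_induction} gives
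$$\Phi_*E\in\bigcap_{j\geq N}\left(\Derlog(I_N)+\m^{k_j}\theta_n\right)=\Derlog(I_N)$$
by Krull's intersection theorem. That is, $E\in\Derlog(\Phi^*I_N)$.
\end{proof}

Putting both parts together, we obtain a criterion in which no submanifold has to be known in advance.

\begin{theorem}\label{thm_criterion}
Let $I\subset\cO_n$ be an ideal and $k\geq k(I)$. The following are equivalent:
\begin{enumerate}
\item $I$ is quasi-homogeneous with respect to some submanifold $S\neq\K^n$.
\item Some $\eta\in\Derlog(I)\cap\m\theta_n$ has eigenvalues whose real parts are non-negative and not all zero.
\item There is a sequence $\phi_j\in G_k(I)$ with bounded eigenvalues and with $\det d\phi_j(0)\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2), take $\eta=E_w$.
For (2)$\Rightarrow$(3), take the $k$-jets of $\exp(-j\eta)$.
The implication (3)$\Rightarrow$(1) follows from Propositions~\ref{prop_eigenvalues} and~\ref{prop_convergence}.
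\end{proof}

\begin{coro}\label{coro_minimal}
Let $I$ be minimal and $k\geq k(I)$.
Let $P_t$, $t\in[0,1]$, be a continuous path of $k$-jets with $P_1=\id$ and $P_t^*I\subseteq I+\m^{k+1}$.
Then every $P_t$ is invertible.
\end{coro}
\begin{proof}
Otherwise there is a largest $t_0<1$ with $\det dP_{t_0}(0)=0$.
For $t_j$ decreasing to $t_0$, the jets $P_{t_j}$ satisfy condition (3) of Theorem~\ref{thm_criterion}. This contradicts minimality.
\end{proof}

\section{Contractible germs}\label{section_contractible}

\subsection{General case}

For an analytic submanifold $S$, denote by $I_S$ the ideal of restrictions to $S$ of the elements of $I$.
If $I$ is not minimal, it is quasi-homogeneous with respect to a submanifold $S$ of smaller dimension, and we can repeat with $I_S$.
After finitely many steps we obtain
\begin{equation}\label{eq_chain}
S_0\subset S_1\subset\cdots\subset S_r=\K^n
\end{equation}
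such that $I_{S_i}$ is quasi-homogeneous with respect to $S_{i-1}$ for $i\geq1$, and $I_{S_0}$ is minimal.
Here $S_0$ may have positive dimension.

\begin{definition}
The pair $(S_0,I_{S_0})$ is called a {\it core} of $I$.
\end{definition}

Let $\iota\colon S_0\to\K^n$ be the inclusion, and let $\pi\colon\K^n\to S_0$ be the composition of the projections $S_i\to S_{i-1}$.
By Lemma~\ref{lemma_generators},
\begin{equation}\label{eq_retraction}
\pi\circ\iota=\id,\qquad\iota^*I=I_{S_0},\qquad\pi^*I_{S_0}\subseteq I.
\end{equation}

We can now prove Conjecture~\ref{conj} for analytic sets.

\begin{theorem}\label{thm_main}
Let $X\subseteq(\K^n,0)$ be a germ of an analytic set.
There is an integer $l=l(X)$ such that the following are equivalent:
\begin{enumerate}
\item $X$ is quasi-homogeneous with respect to an analytic chain, with integer weights.
\item $X$ is quasi-homogeneous with respect to a smooth chain.
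\item $X$ is analytically contractible.
\item $X$ is smoothly contractible.
\item $X$ has a $C^l$ contraction.
\end{enumerate}
When they hold, every core of the vanishing ideal of $X$ is a point.
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4)$\Rightarrow$(5) are trivial, while (1)$\Rightarrow$(3) and (2)$\Rightarrow$(4) are Remark~\ref{rem_easy}.
It remains to choose $l$ and prove (5)$\Rightarrow$(1).

Let $I$ be the vanishing ideal of $X$ and fix any chain \eqref{eq_chain} leading to a core.
Put $k=k(I_{S_0})$, and let $l$ be given by Lemma~\ref{lemma_taylor} for $X$ and $k$.
Given a $C^l$ contraction $F_t$, let $P_t$ be the $k$-jet of
$$\pi\circ T^kF_t\circ\iota\colon(S_0,0)\to(S_0,0).$$
This is a continuous path with $P_1=\id$ and $P_0=0$.
By \eqref{eq_retraction} and Lemma~\ref{lemma_taylor}, it satisfies $P_t^*I_{S_0}\subseteq I_{S_0}+\m^{k+1}$.
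Since $I_{S_0}$ is minimal, Corollary~\ref{coro_minimal} says that $P_0=0$ is invertible. Hence $S_0=\{0\}$.

The zero set of $I_{S_i}$ is $X\cap S_i$, so by Lemma~\ref{lemma_generators} the germ $X$ is quasi-homogeneous with respect to the chain \eqref{eq_chain}.
Under (4) the argument applies to every choice of that chain, which proves the last assertion.
\end{proof}

In particular, no choice made while building a chain for a contractible germ can lead to a dead end.
The same method identifies the contractions which give classical quasi-homogeneity.
For holomorphic contractions the next statement also follows from Morvan's theorem (\cite{morvan}).

\begin{coro}
A germ $X$ of an analytic set is quasi-homogeneous in some analytic coordinates if and only if it has a $C^\infty$ contraction such that $dF_t(0)$ is real analytic in $t$ on the whole of $[0,1]$.
\end{coro}
\begin{proof}
Suppose that $F_t$ is such a contraction. Let $I$ be the vanishing ideal of $X$ and $k=k(I)$.
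The determinant of the linear part of $T^kF_t$ is analytic in $t$ and equals $1$ at $t=1$, so it has finitely many zeros.
By Lemma~\ref{lemma_taylor}, $T^kF_t\in G_k(I)$ for all small $t>0$, and its eigenvalues tend to $0$ with $t$.
Propositions~\ref{prop_eigenvalues} and~\ref{prop_convergence} give an Euler vector field with positive integer weights.

Conversely, if $X$ is quasi-homogeneous, the same propositions applied to the maps $\pi^w_t$ allow us to take integer weights. Then $\pi^w_t$ is the required contraction.
\end{proof}

Cores also classify the germs which are not contractible.
Given ideals $I\subset\cO_n$ and $J\subset\cO_p$, a {\it morphism} from $I$ to $J$ is a formal map $\phi\colon(\K^n,0)\to(\K^p,0)$ with $\phi^*\hat J\subseteq\hat I$.
A {\it homotopy} is a family of morphisms whose coefficients are continuous in $t\in[0,1]$, and homotopy equivalence is defined in the usual way.
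Analytic maps between analytic sets give morphisms of their vanishing ideals. By Theorem~\ref{thm_malgrange}, so do $C^\infty$ maps when $\K=\R$.

\begin{theorem}\label{thm_cores}
The core of an ideal is unique up to analytic isomorphism.
Two ideals are homotopy equivalent if and only if their cores are analytically isomorphic. In that case the equivalence and the homotopies can be realized by analytic maps.
\end{theorem}
\begin{proof}
By \eqref{eq_retraction} and the construction of Remark~\ref{rem_easy}, an ideal is homotopy equivalent to each of its cores through analytic maps.
So it suffices to show that homotopy equivalent minimal ideals $I\subset\cO_n$ and $J\subset\cO_p$ are analytically isomorphic.

Let $\phi$ be a morphism from $I$ to $J$ with homotopy inverse $\psi$.
By Corollary~\ref{coro_minimal}, both $\psi\circ\phi$ and $\phi\circ\psi$ are invertible. Hence $n=p$ and $\phi$ is invertible.
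We have
$$(\psi\circ\phi)^*\hat I\subseteq\phi^*\hat J\subseteq\hat I.$$
An automorphism of a Noetherian ring which maps an ideal into itself maps it onto itself, so $\phi^*\hat J=\hat I$.

If $f$ and $g$ are vectors of generators of $I$ and $J$, the analytic equations $g\circ\phi=Uf$ and $f=V(g\circ\phi)$ therefore have a formal solution $(\phi,U,V)$, where $U$ and $V$ are matrices.
By Artin's approximation theorem (\cite{artin}) they have a convergent solution with the same $1$-jet. This is the required isomorphism.
\end{proof}

This statement, and the word core, are modelled on Stong's homotopy classification of finite topological spaces (\cite{stong}).

\subsection{Complete intersection case}

Now let $\K=\C$. For an ICIS, a chain can always be replaced by a single step.
We use the classical bound (see \cite{en}) that the locus where a holomorphic $p\times q$ matrix, $p\leq q$, has rank less than $p$ is empty or has codimension at most $q-p+1$ at each of its points.

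\begin{theorem}\label{thm_icis}
An ICIS of positive dimension is smoothly contractible if and only if it is quasi-homogeneous in some holomorphic coordinates.
\end{theorem}
\begin{proof}
One implication is clear. Let $X$ be smoothly contractible and not smooth.
Composing the contraction with a retraction onto a submanifold of least dimension containing $X$, we may assume that its vanishing ideal $I$ lies in $\m^2$.
By Theorem~\ref{thm_main}, $I$ is not minimal.
So there are coordinates $(x,z)$, where the $x_i$ have positive weights and there is at least one of them, and $z_1,\ldots,z_b$ have weight zero.
By Lemma~\ref{lemma_generators}, $I$ has weighted-homogeneous generators $f_1,\ldots,f_c$, of degrees $d_i\geq0$, where $c$ is the codimension of $X$.
Their differentials are independent on $X\setminus\{0\}$.
If $b=0$ we are done, so assume $b\geq1$.

Suppose that some $d_i$ is zero.
Then $f_i\in\m^2$ depends only on $z$, so $df_i$ vanishes on $\{z=0\}$ and $X\cap\{z=0\}=\{0\}$.
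Thus $z\colon X\to\C^b$ is finite.
Its fibres are preserved by the maps $\pi^w_t$, so $X\subseteq\{x=0\}$. This contradicts $I\subseteq\m^2$.
Hence all the $d_i$ are positive, and $S=\{x=0\}$ lies in $X$.

Let $e=\max d_i$, and let $c_e\geq1$ be the number of generators of degree $e$.
Let $V$ be the coordinate subspace of the variables of weight $e$, and $v=\dim V$.
Along $S$, the only partial derivatives of a generator of degree $e$ which can be non-zero are those with respect to these variables.
They form a $c_e\times v$ matrix which vanishes at $0$ and has rank $c_e$ on $S\setminus\{0\}$. Therefore
$$1\leq b\leq v-c_e+1\leq v.$$

A weighted-homogeneous element of $\m$ of degree at most $e$ restricts to a linear form on $V$, and this form is zero unless the degree equals $e$.
Since $f_i\in\m^2$, it follows that $V\subseteq X$. It also follows that along $V$ only the derivatives $\partial f_i/\partial z_j$ can be non-zero.
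They form a $c\times b$ matrix which vanishes at $0$ and has rank $c$ on $V\setminus\{0\}$. Therefore
$$v\leq b-c+1.$$

The two inequalities force $c=1$.
Then $f_1=d_1^{-1}E_w(f_1)$ has isolated singularity and belongs to its Jacobian ideal. By Saito's theorem (\cite{saito}) it is quasi-homogeneous.
\end{proof}

\begin{example}
The complete intersections of Pfister and Sch\"onemann (\cite{ps}) have exact Poincar\'e complex and are not quasi-homogeneous.
By Theorem~\ref{thm_icis} they have no $C^\infty$ contraction, holomorphic or not.
So the holomorphic Poincar\'e lemma does not imply smooth contractibility.
\end{example}

Our last example shows that Conjecture~\ref{conj} does not extend to arbitrary closed sets, that is, to zero sets of smooth functions.

\begin{example}\label{ex_closed}
In $\R^2$ let $Q=\{y\geq|x|+x^2\}$, and consider the closed set
$$X=Q\cup\bigcup_{m\geq1}\{(x,y):|x|=1/m,\ y\geq1/m\}.$$
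The maps $(x,y)\mapsto(x,y+sx^2)$, $0\leq s\leq1$, preserve $X$, and for $s=1$ the image of $X$ lies in $Q$.
Since $Q$ is convex and contains $0$, the maps $(x,y)\mapsto t\,(x,y+x^2)$, $0\leq t\leq1$, also preserve $X$.
So $X$ is analytically contractible.

Suppose that $X$ is quasi-homogeneous with respect to a smooth submanifold $S\neq\R^2$.
The corresponding Euler vector field $\eta$ is smooth and vanishes at $0$, and its linear part $A$ has positive trace. The forward flow of $-\eta$ preserves $X$ near $0$.
Near each of the points $p_m^\pm=(\pm1/m,1/m)$, the set $X$ is a vertical half-line going up from that point.
Hence $\eta(p_m^\pm)$ is a non-positive multiple of $\partial_y$ for large $m$.
Multiplying by $m$ and letting $m\to\infty$, we get $A(\pm1,1)=(0,-c_\pm)$ with $c_\pm\geq0$.
Then the trace of $A$ is $-(c_++c_-)/2\leq0$, a contradiction.
Therefore $X$ is not quasi-homogeneous with respect to any smooth chain.
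\end{example}

\end{document}
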